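\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathscr{A}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\map}{\mathrm{map}}
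\newcommand{\Spc}{\mathcal{S}}
\newcommand{\Sn}{\mathcal{S}_{<n}}
\newcommand{\tn}{\tau_{<n}}
\newcommand{\Van}[1]{\textup{(V$_{#1}$)}}
\DeclareMathOperator*{\colim}{colim}

\title[Higher Brown representability and derived limits]{Higher Brown representability, adjoint functor theorems, and higher derived limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nguyen, Raptis and Schrade proved Brown representability for localizations of compactly generated $n$-categories, and hence for the homotopy $n$-category $\h_n\C$ of a presentable $\infty$-category $\C$ when $n\geq2$. We determine when presentability can be replaced by the necessary condition that $\C$ satisfy the adjoint functor theorem. This is possible for all locally small cocomplete $\C$ with a class of objects if and only if $\lim^{n+2}$ vanishes on all towers of small abelian groups indexed by the small ordinals. The vanishing holds if the universe is weakly compact and, assuming $V=L$, only then. The result extends to abstract weakly cocomplete $m$-categories, and its positive part extends to $n=1$ for stable $\C$. Without any set-theoretic hypothesis, we also prove a Brown representability theorem for $n$-categories, $n\geq2$, which requires no compact objects.
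\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Adjoint functor theorems and Brown representability theorems address the same problem at different levels of coherence. For a cocomplete $\infty$-category $\C$, the former say that limit-preserving presheaves of spaces on $\C$ are representable \cite{HTT, NRS1}. The latter concern half-exact functors on the homotopy category of $\C$, which carry no coherence data \cite{Br, He}. Nguyen, Raptis and Schrade \cite{NRS2} interpolated between the two, using the higher weak colimits of \cite{Ra}.

\begin{definition*}[{\cite[Definitions 2.2.1 and 4.1.1]{NRS2}}]
Let $1\leq n\leq\infty$. An $n$-category $\C$ is \emph{weakly cocomplete} if it has small coproducts and weak pushouts of order $n-1$. Suppose that $\C$ is also locally small. We call $F\colon\C^{\op}\to\Sn$ a \emph{Brown functor} if:
\begin{itemize}
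\item[(B1)] $F$ sends small coproducts to products;
\item[(B2)] $F$ sends weak pushouts of order $n-1$ to squares whose gap map is $(n-1)$-connected.
\end{itemize}
$\C$ \emph{satisfies Brown representability} if every Brown functor is representable.
\end{definition*}

The main representability theorem of \cite{NRS2} states that compactly generated $n$-categories and their localizations have this property \cite[Theorem 4.2.11, Corollary 4.2.16]{NRS2}. Consequently $\h_n\C$ has it if $\C$ is presentable and $n\geq2$, or if $\C$ is presentable and stable and $n\geq1$ \cite[Corollary 4.3.2]{NRS2}.

These sufficient conditions should be compared with a necessary one. If $\h_n\C$ satisfies Brown representability for a cocomplete $\infty$-category $\C$, then $\C$ satisfies the adjoint functor theorem \cite[Corollary 4.1.6]{NRS2}; equivalently, $\C$ satisfies Brown representability as an $\infty$-category. The optimal higher Brown representability theorem would have this as its only hypothesis. Our main result shows that this optimal theorem is equivalent to a combinatorial property of the universe.

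Let $\kappa$ be the inaccessible cardinal that defines the small sets. A \emph{tower} is a functor on $\kappa^{\op}$. For $k\geq1$ consider the condition:
\begin{itemize}
\item[\Van{k}] $\lim^kA=0$ for every tower $A$ of small abelian groups.
\end{itemize}
We call an $\infty$-category \emph{moderate} if it has at most $\kappa$ equivalence classes of objects. This holds whenever the objects are small sets.

\begin{theorem*}[Theorem \ref{main}]
For each integer $n\geq2$, the following are equivalent.
\begin{enumerate}
\item[(a)] Condition \Van{n+2} holds.
\item[(b)] For every moderate locally small weakly cocomplete $m$-category $\C$, $n\leq m\leq\infty$, each Brown functor on $\h_n\C$ is the truncation of a Brown functor on $\C$.
\item[(c)] For every such $\C$, the $n$-category $\h_n\C$ satisfies Brown representability if and only if $\C$ does.
\item[(d)] For every moderate locally small cocomplete $\infty$-category $\C$ that satisfies Brown representability, $\h_n\C$ does as well.
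\end{enumerate}
\end{theorem*}

Both alternatives occur.

\begin{proposition*}[Proposition \ref{settheory}]
If $\kappa$ is weakly compact, then \Van{k} holds for all $k\geq1$. If $V=L$, or if there is a strongly compact cardinal below $\kappa$, then each \Van{k} is equivalent to the weak compactness of $\kappa$.
\end{proposition*}

In a weakly compact universe, then, Brown representability for a moderate $m$-category, $m\geq2$, depends only on its homotopy $2$-category. The positive part of the theorem also applies to $n=1$ in the stable case, and we obtain the following characterization.

\begin{corollary*}[Corollary \ref{aft}]
Suppose that $\kappa$ is weakly compact, and let $\C$ be a moderate locally small cocomplete $\infty$-category. Let $n\geq2$, or let $n\geq1$ and $\C$ be stable. Then $\h_n\C$ satisfies Brown representability if and only if every colimit-preserving functor from $\C$ to a locally small $\infty$-category has a right adjoint.
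\end{corollary*}

The implication (a)$\Rightarrow$(b) is proved in \textbf{Section \ref{sec:lift}}. A Brown functor on $\h_n\C$ can always be lifted over a small subcategory of $\C$. These partial lifts form a tower of spaces that is $n$-connected as a pro-space, so the obstructions to gluing them lie in $\lim^k$ for $k\geq n+2$. In \textbf{Section \ref{sec:sharp}} we turn an arbitrary non-zero class in $\lim^{n+2}$ into a counterexample to (d).

Since the optimal theorem can fail, it is useful to have a criterion that is valid in every universe. In \textbf{Section \ref{sec:brown}} we show that for $n\geq2$ the compactness hypothesis of \cite{NRS2} can be replaced by the existence of cell structures.

\begin{theorem*}[Theorem \ref{cells}]
Let $\C$ be a locally small weakly cocomplete $n$-category, $2\leq n\leq\infty$. If there is a small set $I$ of morphisms such that every object is a retract of an $I$-cell complex, then $\C$ satisfies Brown representability.
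\end{theorem*}

No smallness is required of the cells. For $n\geq2$ this contains the theorem of \cite{NRS2} on compactly generated $n$-categories and their localizations (Proposition \ref{examples}).

Several ingredients have precedents. Deducing Brown representability from a solution set is due to Neeman \cite{Ne2} in the triangulated case, and Modoi \cite{Mo} combined this with cellular towers. For ordinary categories, a related result is proved by B\"orger and Tholen \cite{BT}. Lemma \ref{whitehead} is close to the theorem of Arlin and Christensen \cite{AC} that spheres detect equivalences in $\h_2\Spc$. Obstruction theory for realizing cohomological functors appears, for Adams representability, in \cite{MR}. The case $V=L$ of the proposition is a theorem of Bergfalk and Lambie-Hanson \cite{BL}, and our compactness and ultrafilter arguments are of the kind used there. Two questions are left open; see Remark \ref{open}.

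\medskip

\noindent\textbf{Conventions and terminology.} We work in ZFC with an inaccessible cardinal $\kappa$, and \emph{small} means belonging to $V_\kappa$. An $n$-category is an $\infty$-category with $(n-1)$-truncated mapping spaces. We write $\Spc$ for the $\infty$-category of small spaces, $\Sn$ for its subcategory of $(n-1)$-truncated spaces, and $\tn$ for the truncation functor. The Yoneda embedding is $y$, and $\PP(\A)=\mathrm{Fun}(\A^{\op},\Spc)$. A map of spaces is \emph{$k$-connected} if its homotopy fibers are $(k-1)$-connected. Here $(-1)$-connected spaces are the non-empty ones, and every space is $(-2)$-connected. The \emph{gap map} of a square goes from its initial vertex to the pullback of the other three.

\section{Brown functors and cell complexes}\label{sec:brown}

\subsection{Recollections}
A cocone with vertex $c$ on a diagram $T$ in $\C$ is a \emph{weak colimit of order $t$} if $\map(c,c')\to\lim\map(T,c')$ is $t$-connected for all $c'\in\C$. For $t\geq1$ it is unique up to equivalence \cite[Propositions 2.1.2 and 2.1.6]{NRS2}. In a weakly cocomplete $n$-category, \emph{weak pushout} will mean weak pushout of order $n-1$ unless an order is specified. A coproduct of weak pushouts is a weak pushout. Every sequence has a weak colimit of order $n-1$, its \emph{telescope}, which is a weak pushout of a span of countable coproducts.

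\begin{lemma}\label{truncation}
Let $\C$ be a locally small weakly cocomplete $m$-category and $1\leq n\leq m$. Then $\h_n\C$ is a weakly cocomplete $n$-category. A functor $F\colon\C^{\op}\to\Sn$, regarded as a functor on $\h_n\C$, is a Brown functor if and only if it sends coproducts in $\C$ to products and weak pushouts in $\C$ to squares with $(n-1)$-connected gap map. In particular, if $Z$ is a Brown functor on $\C$, then $\tn Z$ is a Brown functor on $\h_n\C$.
\end{lemma}
\begin{proof}
The functor $\tn$ preserves products. It also preserves squares with $(n-1)$-connected gap map, since the truncation maps are $n$-connected and so induce an $(n-1)$-connected map of pullbacks. Hence $\C\to\h_n\C$ preserves coproducts and weak pushouts (cf.\ \cite{Ra}). Every span in $\h_n\C$ lifts to $\C$. Finally, it suffices to check (B2) for one weak pushout of each span: two of them are equivalent if $n\geq2$, and map to each other if $n=1$.
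\end{proof}

\begin{remark}\label{triangulated}
A Brown functor on a cocomplete $\infty$-category is a limit-preserving presheaf. If $\C$ is stable, a Brown functor on $\h_1\C$ is canonically an additive functor to abelian groups, and (B2) says that it is cohomological. So in this case we recover the usual notion for triangulated categories.
\end{remark}

\subsection{The category of elements}
For a presheaf $F$ on $\C$, let $p\colon\E\to\C$ be the associated right fibration. Its objects are pairs $(c,u)$ with $u\in F(c)$, and
\begin{equation}\label{fiber}
\map_\E((c,u),(c',u'))\simeq\mathrm{fib}_u\bigl(\map_\C(c,c')\to F(c)\bigr),
\end{equation}
where the map is pullback of $u'$. The next lemma collects arguments from \cite{NRS2}.

\begin{lemma}\label{elements}
Let $F$ be a Brown functor on a locally small weakly cocomplete $n$-category $\C$.
\begin{enumerate}
\item Let $T$ be a small family of objects, a span, or a sequence in $\E$. The coproduct, weak pushout, or telescope of $pT$ lifts to a cocone on $T$. Every such lift is a coproduct in the first case, and a weak colimit of order $n-2$ in the other two.
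\item Every small diagram in $\E$ has a cocone.
\item If some object of $\E$ receives a map from every object, then the identity functor of $\E$ has a cocone.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $c$ be the vertex of the cocone on $pT$. By (B1) and (B2), the map $F(c)\to\lim F(pT)$ is $(n-1)$-connected. It is therefore surjective on $\pi_0$, so a lift exists. The map $\map(c,c')\to\lim\map(pT,c')$ is also $(n-1)$-connected. Passing to the fibers in \eqref{fiber} gives an $(n-2)$-connected map. For coproducts all three maps are equivalences.

(2), (3) By (1), $\E$ is a locally small $n$-category with small coproducts and weak pushouts of order $n-2$. Every such $n$-category has property (3) by the dual of \cite[Lemma 3.2.9(1)]{NRS2}. Property (2) is established in Case (b) of the proof of that lemma.
\end{proof}

\begin{proposition}\label{solution}
In the situation of Lemma \ref{elements}, suppose that $n\geq2$ and that some object of $\E$ receives a map from every object. Then $F$ is representable.
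\end{proposition}
\begin{proof}
A cocone on the identity with vertex $(x,u)$ is a section of $\E_{/(x,u)}\to\E$. Since $\E_{/(x,u)}\simeq\C_{/x}$, it gives a section $\sigma$ of the map $\rho\colon y(x)\to F$ classified by $u$. Write $\sigma\rho\simeq y(f)$. Then $F$ is the colimit of the sequence of presheaves obtained by iterating $y(f)$.

Let $c$ be the telescope of $x\xrightarrow{f}x\xrightarrow{f}\cdots$, and let $j\colon F\to y(c)$ be the induced map. For each $c'$, the map $j^*\colon\map(c,c')\to\map(F,y(c'))$ is $(n-1)$-connected, hence bijective on $\pi_0$. Choose $r\colon c\to x$ with $y(r)j\simeq\sigma$, and put $t=\rho\,y(r)$. Then $tj\simeq\mathrm{id}$. Hence $(jt)j\simeq j$, and injectivity of $\pi_0(j^*)$ gives $jt\simeq\mathrm{id}$.
\end{proof}

\subsection{Cellularly generated $n$-categories}
In this subsection $2\leq n\leq\infty$.

\begin{definition}
Let $I$ be a small set of morphisms in a locally small weakly cocomplete $n$-category $\C$. An \emph{$I$-cell complex} is the telescope of a sequence $c_0\to c_1\to\cdots$ in which $c_0$ is initial and each $c_j\to c_{j+1}$ is a weak pushout of a small coproduct of members of $I$. We call $\C$ \emph{cellularly generated} if, for some $I$, every object is a retract of an $I$-cell complex.
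\end{definition}

\begin{theorem}\label{cells}
A cellularly generated $n$-category, $n\geq2$, satisfies Brown representability.
\end{theorem}
\begin{proof}
Let $F$ be a Brown functor. Up to equivalence, the morphisms of $\E$ over members of $I$ form a small set. We construct a sequence $e_0\to e_1\to\cdots$ in $\E$ using Lemma \ref{elements}(1). Let $e_0$ be initial. Given $e_j$, take one span $e_j\leftarrow a\to b$ with $a\to b$ over $I$ from each equivalence class. Let $e_{j+1}$ be a cocone on $e_j\leftarrow\coprod a\to\coprod b$ that lies over a weak pushout. Finally, let $e_\infty$ be a cocone on the sequence that lies over the telescope. Then $p(e_\infty)$ is an $I$-cell complex, and:
\begin{itemize}
\item[$(*)$] if $a\to b$ lies over $I$, then for every map $a\to e_j$ the composite $a\to e_{j+1}$ extends to $b$ up to homotopy.
\end{itemize}

By Proposition \ref{solution}, it suffices to show that every $(c,u)$ maps to $e_\infty$. If $r\colon c'\to c$ is a retraction, then $(c,u)$ maps to $(c',r^*u)$. So we may assume that $c$ is an $I$-cell complex. Pulling back $u$ lifts its cell structure to a sequence $\tilde c_j$ in $\E$. As $n\geq2$, Lemma \ref{elements}(1) shows that each $\tilde c_j\to\tilde c_{j+1}$ is a weak pushout of order $0$ of a coproduct of maps over $I$. It also shows that $(c,u)$ is a weak colimit of order $0$ of the $\tilde c_j$.

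Using $(*)$, we obtain inductively maps $\tilde c_j\to e_j$ that commute with the transition maps up to homotopy. The indexing category of a sequence is freely generated by its consecutive arrows. Hence the composites $\tilde c_j\to e_\infty$ assemble into a cocone, which yields a map $(c,u)\to e_\infty$.
\end{proof}

Recall that $\C$ is \emph{compactly generated} if there is a small set $\mathcal G$ of objects such that the functors $\map(g,-)$, $g\in\mathcal G$, jointly detect equivalences and send telescopes to colimits \cite[Definition 4.2.7]{NRS2}.

\begin{proposition}\label{examples}
\begin{enumerate}
\item A compactly generated $n$-category is cellularly generated.
\item Let $L\colon\C\to\D$ be a functor of locally small weakly cocomplete $n$-categories that preserves coproducts and weak pushouts. Suppose that every object of $\D$ is a retract of a value of $L$; for example, $L$ may be a localization. If $\C$ is cellularly generated, then so is $\D$.
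\end{enumerate}
\end{proposition}
\begin{proof}
For (2), note that $L$ sends $I$-cell complexes to $L(I)$-cell complexes.

For (1) we adapt Step 1 of the proof of \cite[Lemma 4.2.12]{NRS2}. For $g\in\mathcal G$ define maps $s^k\to g$, $k\geq0$, as follows. The object $s^0$ is initial, and $s^{k+1}\to g$ is a codiagonal out of the weak pushout of $g\leftarrow s^k\to g$. Let $I$ consist of all these maps. Given $c\in\C$, perform the construction of the previous proof for $F=y(c)$, so that $\E=\C_{/c}$.

An object $\tilde g\in\E$ over $g$ determines lifts $\tilde s^k\to\tilde g$. There are natural maps
\[
\map_\E(\tilde s^k,e)\longrightarrow\map\bigl(S^{k-1},\map_\E(\tilde g,e)\bigr),
\]
under which maps factoring through $\tilde g$ become constant. By Lemma \ref{elements}(1) and induction, they are equivalences for $k\leq1$ and are $(n-k)$-connected for $2\leq k\leq n$. By $(*)$, every map $S^{k-1}\to\map_\E(\tilde g,e_j)$ with $k\leq n$ therefore becomes nullhomotopic at the next stage. So the $(n-1)$-truncated space $\colim_j\map_\E(\tilde g,e_j)$ is contractible. By compactness, these spaces are the fibers of $\map(g,p(e_\infty))\to\map(g,c)$. Hence $c\simeq p(e_\infty)$ is an $I$-cell complex.
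\end{proof}

\begin{example}
Let $\C$ be a locally small cocomplete $\infty$-category in which every object is a colimit of objects of a small full subcategory $\A$. Then $\PP(\A)\to\C$ is essentially surjective, and $\h_n\PP(\A)$ is compactly generated \cite[Example 4.2.9]{NRS2}. Thus $\h_n\C$ satisfies Brown representability for all $n\geq2$; for $n=\infty$ compare \cite[Theorem 4.1.3]{NRS1}. The bound $n\geq2$ is necessary, since $\h_1\Spc$ does not satisfy Brown representability \cite{He}.
\end{example}

\section{Lifting Brown functors}\label{sec:lift}

Throughout this section, $\C$ is a locally small weakly cocomplete $m$-category and $n$ is an integer. We assume that
\[
2\leq n\leq m\leq\infty,\qquad\text{or}\qquad n=1,\ m=\infty\text{ and $\C$ is stable.}
\]

\subsection{A Whitehead theorem}
A full subcategory $\A\subseteq\C$ is \emph{closed} if it is closed under equivalences, finite coproducts and weak pushouts. Every small set of objects lies in an essentially small closed subcategory. A presheaf on a closed subcategory is \emph{half-exact} if its values are $(m-1)$-truncated, it sends finite coproducts to products, and it sends weak pushouts to squares with $(m-1)$-connected gap map. Restrictions of representable presheaves are half-exact, and so are sequential colimits of half-exact presheaves.

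\begin{lemma}\label{whitehead}
Let $\varphi\colon Z\to Z'$ be a map of half-exact presheaves on a closed subcategory $\A$. If $\tn\varphi$ is an equivalence, then so is $\varphi$.
\end{lemma}
\begin{proof}
Suppose that $n\geq2$. Then every component $\varphi_a$ is bijective on $\pi_0$ and $\pi_1$. Assume inductively that every $\varphi_a$ is bijective on $\pi_j$ at all base points, where $1\leq j\leq m-2$. Let $a'$ be the weak pushout of $a\leftarrow a\sqcup a\to a$, and write $\Lambda$ for the free loop space. Half-exactness gives $(m-1)$-connected maps
\[
Z(a')\to\Lambda Z(a),\qquad Z'(a')\to\Lambda Z'(a)
\]
that are compatible with $\varphi$. Hence $\Lambda\varphi_a$ is bijective on $\pi_j$. At a constant loop there is a natural split exact sequence
\[
1\to\pi_{j+1}(X,x)\to\pi_j(\Lambda X,x)\to\pi_j(X,x)\to1.
\]
It follows that $\varphi_a$ is bijective on $\pi_{j+1}$. The induction reaches all degrees up to $m-1$, which suffices.

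If $\C$ is stable, then $\h_1\A$ is additive, so $\varphi_a$ is a map of grouplike H-spaces. Its effect on $\pi_j$ at the unit is $\pi_0(\varphi_{\Sigma^ja})$, which is bijective.
\end{proof}

\begin{corollary}\label{upward}
\begin{enumerate}
\item If $Z$ is half-exact on $\C$ and $\tn Z$ satisfies \textup{(B1)}, then $Z$ is a Brown functor.
\item If $\h_n\C$ satisfies Brown representability, then so does $\C$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) For a small set $J$, the map $Z(\coprod_ja_j)\to\prod_jZ(a_j)$ is a map of half-exact presheaves on $\C^J$. Apply Lemma \ref{whitehead} to it.

(2) Let $Z$ be a Brown functor on $\C$. By Lemma \ref{truncation}, $\tn Z$ is represented on $\h_n\C$ by some $u\in\tn Z(x)$. Lift $u$ to $Z(x)$ and apply Lemma \ref{whitehead} to the resulting map $y(x)\to Z$.
\end{proof}

\subsection{Towers of highly connected spaces}

\begin{lemma}\label{shift}
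Condition \Van{k} implies \Van{k+1}.
\end{lemma}
\begin{proof}
A tower $A$ of small groups embeds in the tower $A'_\alpha=\prod_{\beta\leq\alpha}A_\beta$, whose terms are small. This tower is coinduced from the discrete set $\kappa$, so its higher derived limits vanish. Thus $\lim^{k+1}A\cong\lim^k(A'/A)$.
\end{proof}

\begin{proposition}\label{towers}
Assume \Van{n+2}. Let $N$ be a tower of small non-empty spaces. Suppose that for each $\alpha$ there is $\beta>\alpha$ such that $N_\beta\to N_\alpha$ factors up to homotopy through an $n$-connected space. Then $\lim N$ is non-empty.
\end{proposition}
\begin{proof}
Put $Y=\tau_{\leq n}N$, so that for each $\alpha$ some $Y_\beta\to Y_\alpha$ is nullhomotopic. We claim that
\[
X\longrightarrow\colim_\alpha\map(Y_\alpha,X)
\]
is an equivalence for every $X\in\Spc$. Consider a homotopy lifting problem against $\partial\Delta^k\subset\Delta^k$. It is defined at some stage $\alpha$. There it amounts to a map from $Y_\alpha$ to the space of extensions over $\Delta^k$ of the given map $\partial\Delta^k\to X$. This map becomes homotopic to a constant map on some $Y_\beta$, which solves the lifting problem and proves the claim. By the Yoneda lemma, the inverse of this natural equivalence is a point of $\lim Y$.

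The fibers of $N\to Y$ over that point form a tower $M$ of small $n$-connected spaces. It suffices to find a point of $\lim M\simeq\lim_k\lim\tau_{\leq k}M$. Let $k\geq n+1\geq2$, and suppose that a point of $\lim\tau_{\leq k-1}M$ is given. The fibers of $\tau_{\leq k}M$ over it form a $k$-gerbe in the $\infty$-topos of presheaves on $\kappa$, banded by the tower $\pi_kM$ of small abelian groups. Such a gerbe is classified by an element of $\lim^{k+1}\pi_kM$, and it has a global section if this element is zero \cite[\S7.2.2]{HTT}. The group vanishes by Lemma \ref{shift}. We can therefore lift successively, starting from $\tau_{\leq n}M\simeq*$.
\end{proof}

\subsection{The lifting theorem}
Fix a Brown functor $F$ on $\h_n\C$ and regard it as a presheaf on $\C$. A \emph{lift of $F$ over} a closed subcategory $\A$ is a map $Z\to F|_\A$ such that $Z$ is half-exact and $\tn Z\to F|_\A$ is an equivalence. By Lemma \ref{whitehead}, every map between lifts over $\A$ is an equivalence. The following lemma needs no set-theoretic hypothesis.

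\begin{lemma}\label{local}
Let $\A$ be an essentially small closed subcategory. There are a lift $Z_\A$ of $F$ over $\A$, an object $x\in\C$, and a point $u\in F(x)$ such that the structure map of $Z_\A$ factors as
\[
Z_\A\longrightarrow y(x)|_\A\xrightarrow{\ u\ }F|_\A.
\]
\end{lemma}
\begin{proof}
Let $\E\to\C$ be the right fibration of $F$. The values of $F$ are $(n-1)$-truncated, so \eqref{fiber} identifies $\h_n\E$ with the category of elements of $F$ as a presheaf on $\h_n\C$. By Lemma \ref{elements}(2), every small diagram in $\h_n\E$ has a cocone.

Choose any object $e_0$. Given $e_j$, choose a cocone in $\h_n\E$ on the full subcategory spanned by $e_j$ and all objects over $\A$, and let $e_{j+1}$ be its vertex. For $\tilde a$ over $\A$, the map $\map_{\h_n\E}(\tilde a,e_j)\to\map_{\h_n\E}(\tilde a,e_{j+1})$ then factors through a point. Choose also a cocone with vertex $(x,u)$ on the sequence $e_0\to e_1\to\cdots$. By choosing representatives of the morphisms and homotopies, we obtain a sequence $e_j=(x_j,u_j)$ in $\E$ together with a cocone with vertex $(x,u)$.

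Put $Z_\A=\colim_jy(x_j)|_\A$. It is half-exact, and the cocone gives the required factorization. The fiber of $Z_\A(a)\to F(a)$ over $v$ is $\colim_j\map_\E((a,v),e_j)$, and its truncation $\tn$ is contractible by construction. Hence $\tn Z_\A\simeq F|_\A$.
\end{proof}

\begin{theorem}\label{lifting}
Assume \Van{n+2}, and let $\C$ be moderate. Then every Brown functor on $\h_n\C$ is equivalent to $\tn Z$ for some Brown functor $Z$ on $\C$.
\end{theorem}
\begin{proof}
By recursion on $\alpha<\kappa$, choose an increasing chain of essentially small closed subcategories $\A_\alpha$ with union $\C$, together with data $(Z_\alpha,x_\alpha,u_\alpha)$ for $\A_\alpha$ as in Lemma \ref{local}. We arrange that $x_\alpha\in\A_\beta$ whenever $\alpha<\beta$. Write $F_\alpha=F|_{\A_\alpha}$. Let $N_\alpha$ be the component of $Z_\alpha$ in the maximal $\infty$-groupoid of $\PP(\A_\alpha)_{/F_\alpha}$. It is essentially small, since that $\infty$-category is locally small.

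For $\alpha<\beta$, let $\widetilde N$ be the space of pairs $(Z,z)$, where $Z\in N_\beta$ and $z$ is a point of the fiber of $Z(x_\alpha)\to F(x_\alpha)$ over $u_\alpha$. This fiber is $(n-1)$-connected, so the projection $\widetilde N\to N_\beta$ is $n$-connected. Each pair $(Z,z)$ determines, naturally, a map
\[
Z_\alpha\longrightarrow y(x_\alpha)|_{\A_\alpha}\xrightarrow{\ z\ }Z|_{\A_\alpha}
\]
over $F_\alpha$. It is a map between lifts, and hence an equivalence.

This has two consequences. First, restriction carries $N_\beta$ into $N_\alpha$, so the $N_\alpha$ form a tower. Second, the composite $\widetilde N\to N_\beta\to N_\alpha$ is nullhomotopic. Thus $N_\beta\to N_\alpha$ factors through the homotopy cofiber of $\widetilde N\to N_\beta$, which is $n$-connected. By Proposition \ref{towers}, $\lim N$ has a point.

Since $\C$ is the filtered union of the $\A_\alpha$, we have $\PP(\C)_{/F}\simeq\lim_\alpha\PP(\A_\alpha)_{/F_\alpha}$. Our point therefore defines a map $Z\to F$ that is a lift over every $\A_\alpha$. So $Z$ is half-exact on $\C$ and $\tn Z\simeq F$. By Corollary \ref{upward}(1), $Z$ is a Brown functor.
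\end{proof}

\begin{corollary}\label{transfer}
Assume \Van{n+2}, and let $\C$ be moderate. Then $\h_n\C$ satisfies Brown representability if and only if $\C$ does.
\end{corollary}
\begin{proof}
One direction is Corollary \ref{upward}(2). For the other, write a Brown functor on $\h_n\C$ as $\tn Z$ by Theorem \ref{lifting}. An object that represents $Z$ on $\C$ represents $\tn Z$ on $\h_n\C$.
\end{proof}

\section{The dependence on the universe}\label{sec:sharp}

\subsection{A counterexample from a derived limit}

\begin{theorem}\label{counterexample}
Let $n\geq1$ be an integer for which \Van{n+2} fails. Then there is a moderate locally small cocomplete $\infty$-category $\C$ that satisfies Brown representability, while $\h_n\C$ does not.
\end{theorem}

The construction uses the derived $\infty$-category $D(\Z)$ of small abelian groups, through the following property.

\begin{lemma}\label{dual}
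For $w\in D(\Z)$, every limit-preserving functor $G\colon D(\Z)_{/w}\to\Spc$ is corepresentable.
\end{lemma}
\begin{proof}
On a compactly generated triangulated category, every product-preserving homological functor to abelian groups is corepresentable \cite{Ne1}. By Remark \ref{triangulated} and Corollary \ref{upward}(2), applied to $D(\Z)^{\op}$, the lemma holds for $w=0$.

In general, it follows that $X\mapsto G(X\times w\to w)$ is corepresented by some $Y$. The diagonal of $w$ gives a point $\eta\in\map(Y,w)$. An object $X\to w$ is naturally the pullback, over $w$, of $X\times w\to w\times w\leftarrow w$. Thus $G(X\to w)$ is the fiber of $\map(Y,X)\to\map(Y,w)$ over $\eta$, and $\eta$ corepresents $G$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{counterexample}.}
Choose a tower $A$ of small abelian groups and a non-zero class in $\lim^{n+2}A$. We may replace $A_0$ by $0$, as this does not change the derived limits. Represent the class by a map $\xi\colon\Z\to A[n+2]$ of towers in $D(\Z)$, where $\Z$ is the constant tower.

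Put $\V=D(\Z)_{/\Z}$, let $1$ be its terminal object, and write $\Gamma(X)=\map_\V(1,X)$. The fiber of $\xi$ is a tower $W$ in $\V$ with $W_0\simeq1$. The space $\Gamma(W_\alpha)$ is the space of nullhomotopies of $\xi_\alpha$, so it is a $K(A_\alpha,n+1)$. Likewise, $\lim_\alpha\Gamma(W_\alpha)$ is the space of nullhomotopies of $\xi$. Hence
\begin{equation}\label{gerbe}
\text{each $\Gamma(W_\alpha)$ is $n$-connected,}\qquad\text{and}\qquad\lim_\alpha\Gamma(W_\alpha)=\varnothing.
\end{equation}

\smallskip
\noindent\emph{Step 1: Construction of $\C$.}
Let $\D$ be the comma $\infty$-category $\V\downarrow W$. Its objects are pairs $(\alpha,X\to W_\alpha)$, which we abbreviate to $(\alpha,X)$. Its mapping spaces are
\[
\map_\D((\beta,Y),(\alpha,X))=
\begin{cases}\map_{\V_{/W_\alpha}}(Y,X)&\text{if }\beta\geq\alpha,\\ \varnothing&\text{if }\beta<\alpha.\end{cases}
\]
This formula shows that $\D$ is complete. To form the limit of a small diagram $(\alpha_i,X_i)$, put $\alpha=\sup\alpha_i$, pull every $X_i$ back to $W_\alpha$, and take the limit in $\V_{/W_\alpha}$. The forgetful functor $U\colon\D\to\V$ has the right adjoint $\iota(X)=(0,X)$. The objects $w_\alpha=(\alpha,W_\alpha=W_\alpha)$ form a tower of subterminal objects, and $\prod_iw_{\alpha_i}\simeq w_{\sup\alpha_i}$.

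Let $\D^+$ be the full subcategory of objects $d$ with $\Gamma(Ud)\neq\varnothing$. It contains every $w_\alpha$, and it contains the target of any morphism whose source it contains. Let $\K=(\D^+)^{\triangleleft}$ be obtained by adjoining a new initial object $\bot$. There is a functor $q\colon\D\to\K$ that is the identity on $\D^+$ and sends all other objects to $\bot$.

A small diagram in $\K$ that involves $\bot$ has limit $\bot$. A small diagram in $\D^+$ has a limit $d$ in $\D$, and $q(d)$ is its limit in $\K$. Indeed, if $d\notin\D^+$, then no object of $\D^+$ admits a cone over the diagram. It follows that $\K$ is complete and that $q$ preserves small limits. Clearly $\K$ is moderate and locally small. We put $\C=\K^{\op}$.

\smallskip
\noindent\emph{Step 2: $\C$ satisfies Brown representability.}
Let $G\colon\K\to\Spc$ preserve small limits. For each $k\in\K$, the projection $\bot\times k\to\bot$ is an equivalence. If $G(\bot)\neq\varnothing$, it follows that $G(k)\simeq*$ for all $k$, so $\bot$ corepresents $G$.

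Suppose that $G(\bot)=\varnothing$. Then $H=Gq$ preserves limits and is empty outside $\D^+$. It suffices to corepresent $H$ on $\D$, since a corepresenting object must lie in $\D^+$ and then corepresents $G$. Each $H(w_\alpha)$ is empty or contractible. The set
\[
J=\{\alpha<\kappa\mid H(w_\alpha)\neq\varnothing\}
\]
is an initial segment that contains $0$ and is closed under small suprema. So either $J=\kappa$ or $J$ has a largest element.

Assume that $J=\kappa$. By Lemma \ref{dual}, $H\iota\simeq\map_\V(Y,-)$ for some $Y$. Since $H(\iota Y)\neq\varnothing$, we have $\iota Y\in\D^+$, so there is a map $1\to Y$. Applying $H$ to the units $w_\alpha\to\iota W_\alpha$ gives a map of towers
\[
*\simeq H(w_\alpha)\longrightarrow\map_\V(Y,W_\alpha)\longrightarrow\Gamma(W_\alpha).
\]
This contradicts \eqref{gerbe}.

Thus $J$ has a largest element $\alpha$. The inclusion $\V_{/W_\alpha}\to\D$ preserves limits of non-empty diagrams, and $H(w_\alpha)\simeq*$. So the restriction of $H$ to $\V_{/W_\alpha}$ preserves all small limits. By Lemma \ref{dual} it is corepresented by some $d=(\alpha,Y)$, and the universal element gives a map $\map_\D(d,-)\to H$.

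Evaluate this map at $e=(\beta,X)$. If $\beta>\alpha$, both sides are empty, because $e$ maps to $w_\beta$. If $\beta\leq\alpha$, then $e\times w_\alpha$ lies in $\V_{/W_\alpha}$, and both functors send $e\times w_\alpha\to e$ to an equivalence. Hence $d$ corepresents $H$.

\smallskip
\noindent\emph{Step 3: A Brown functor on $\h_n\C$ that is not representable.}
Define $F\colon\K\to\Sn$ by $F(\bot)=\varnothing$ and $F(d)=\tn\Gamma(Ud)$ for $d\in\D^+$. Then $Fq\simeq\tn\Gamma U$ on all of $\D$. We check the conditions of Lemma \ref{truncation} for products and pullbacks in $\K$. For diagrams involving $\bot$, the two spaces being compared are both empty.

A small diagram in $\D^+$ lies, together with its limit in $\D$, in the full subcategory $\D_{\leq\alpha}$ of objects $(\beta,X)$ with $\beta\leq\alpha$, for some $\alpha$. Choose $s\in\Gamma(W_\alpha)$ and put $d_s=(\alpha,s\colon1\to W_\alpha)$. For $(\beta,X)\in\D_{\leq\alpha}$ there is a fiber sequence
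\[
\map_\D(d_s,(\beta,X))\xrightarrow{\ U\ }\Gamma(X)\longrightarrow\Gamma(W_\beta).
\]
The base is $n$-connected, so the first map is $n$-connected. Therefore $Fq\simeq\tn\map_\D(d_s,-)$ on $\D_{\leq\alpha}$. The truncation of a corepresentable functor preserves products and sends pullbacks to squares with $(n-1)$-connected gap map. So $F$ is a Brown functor on $\h_n\C$.

Finally, $F(\bot)=\varnothing$, and $F(w_\alpha)\simeq*$ for all $\alpha$ by \eqref{gerbe}. The first property shows that $\bot$ does not represent $F$. The second shows that no $(\beta,Y)$ does, since $(\beta,Y)$ has no map to $w_{\beta+1}$ in $\K$. \qed

\subsection{The main theorem}

\begin{theorem}\label{main}
For each integer $n\geq2$, the following are equivalent.
\begin{enumerate}
\item[(a)] Condition \Van{n+2} holds.
\item[(b)] For every moderate locally small weakly cocomplete $m$-category $\C$, $n\leq m\leq\infty$, each Brown functor on $\h_n\C$ is the truncation of a Brown functor on $\C$.
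\item[(c)] For every such $\C$, the $n$-category $\h_n\C$ satisfies Brown representability if and only if $\C$ does.
\item[(d)] For every moderate locally small cocomplete $\infty$-category $\C$ that satisfies Brown representability, $\h_n\C$ does as well.
\end{enumerate}
\end{theorem}
\begin{proof}
(a)$\Rightarrow$(b) is Theorem \ref{lifting}, and (b)$\Rightarrow$(c) is the proof of Corollary \ref{transfer}. (c)$\Rightarrow$(d) is the case $m=\infty$, and (d)$\Rightarrow$(a) is Theorem \ref{counterexample}.
\end{proof}

\subsection{The vanishing conditions}
The inaccessible cardinal $\kappa$ is weakly compact if and only if it has the tree property \cite{Ka}. In our terms, this means that every tower of small non-empty sets has non-empty limit. We compute $\lim^kA$ from the usual cochain complex $\prod_{\alpha_0<\dots<\alpha_k}A_{\alpha_0}$.

\begin{proposition}\label{settheory}
Let $k\geq1$.
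\begin{enumerate}
\item If $\kappa$ is weakly compact, then \Van{k} holds.
\item If $V=L$ and $\kappa$ is not weakly compact, then \Van{k} fails.
\item If $\kappa$ is not weakly compact and carries a countably complete uniform ultrafilter, then \Van{k} fails. Such an ultrafilter exists if there is a strongly compact cardinal below $\kappa$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $c$ be a $k$-cocycle. For $\beta<\kappa$, let $T_\beta$ be the set of cochains on $\beta+1$ whose coboundary is the restriction of $c$. It is small, and it is non-empty because $\beta+1$ has a largest element. A point of $\lim T$ is a cochain with coboundary $c$.

(2) Bergfalk and Lambie-Hanson prove that if $V=L$ and $\lambda\geq\aleph_k$ is regular and not weakly compact, then there is a non-trivial $k$-coherent family of integer-valued functions indexed by $\lambda$ \cite[\S3.3]{BL}. Equivalently, $\lim^k_{\alpha<\lambda}\bigoplus_\alpha\Z\neq0$, where the transition maps are the projections \cite[\S2.4]{BL}. Take $\lambda=\kappa$.

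(3) For a tower $X$ of pointed sets, not necessarily small, let $\Z[X]$ be the tower of reduced free abelian groups. We first note that
\begin{equation}\label{threads}
\Z[\lim X]\longrightarrow\lim\Z[X]\quad\text{is surjective.}
\end{equation}
Indeed, for an element of the target, the size of the support is non-decreasing in $\alpha$. It is eventually constant, as $\kappa$ has uncountable cofinality. From then on the transition maps are bijections of supports.

We claim that $\lim^i\Z[X]=0$ for all $X$ and all $i\geq1$. Write $(-)^*$ for the levelwise ultrapower by the given ultrafilter. Countable completeness gives $\Z[X]^*\cong\Z[X^*]$. The diagonal $\Z[X]\to\Z[X]^*$ induces zero on $\lim^i$, because a cocycle $c$ becomes, up to sign, the coboundary of
\[
(\alpha_0,\dots,\alpha_{i-1})\longmapsto[\beta\mapsto c(\alpha_0,\dots,\alpha_{i-1},\beta)].
\]
This is defined since the ultrafilter is uniform. Hence the connecting map
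\[
{\lim}^{i-1}\,\Z[X^*/X]\longrightarrow{\lim}^i\,\Z[X]
\]
is surjective. A point of $\lim(X^*/X)$ other than the base point eventually lies outside $X$, so it lifts to $\lim X^*$. By \eqref{threads}, the connecting map is therefore zero for $i=1$. The claim follows by induction on $i$.

Now let $T$ be a tower of small non-empty sets with empty limit, and let $T^j_+$ be its $j$-th power with a base point added. By the claim and \eqref{threads}, $\lim^i\Z[T^j_+]=0$ for all $i\geq0$ and $j\geq1$. The augmented complex
\[
\cdots\to\Z[T^2_+]\to\Z[T_+]\to\Z\to0,
\]
with the alternating sums of the projections as differentials, is exact because each $T_\alpha$ is non-empty. Let $B$ be the kernel of the differential leaving $\Z[T^k_+]$. It is a tower of small groups, and dimension shifting gives $\lim^kB\cong\lim\Z=\Z$.

Finally, if $\lambda<\kappa$ is strongly compact, the filter of cobounded subsets of $\kappa$ extends to a $\lambda$-complete ultrafilter \cite{Ka}.
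\end{proof}

In particular, statement (d) of Theorem \ref{main} fails for every integer $n\geq2$ if $\kappa$ is the least inaccessible cardinal and $V=L$. It also fails if $\kappa$ is the least inaccessible above a strongly compact cardinal. In the other direction we have the following.

\begin{corollary}\label{aft}
Suppose that $\kappa$ is weakly compact, and let $\C$ be a moderate locally small cocomplete $\infty$-category. Let $n\geq2$, or let $n\geq1$ and $\C$ be stable. The following are equivalent.
\begin{enumerate}
\item[(i)] Every colimit-preserving functor from $\C$ to a locally small $\infty$-category has a right adjoint.
\item[(ii)] $\h_n\C$ satisfies Brown representability.
\end{enumerate}
If they hold, then a functor from $\h_n\C$ to a locally small $n$-category has a right adjoint if and only if it preserves small coproducts and weak pushouts of order $n-1$.
\end{corollary}
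\begin{proof}
By \cite[Proposition 4.1.3]{NRS2}, Brown representability for an $n$-category, $n\leq\infty$, implies this characterization of left adjoints. This gives the last assertion, and shows that (i) holds if $\C$ satisfies Brown representability. Conversely, assume (i), and let $Z\colon\C^{\op}\to\Spc$ preserve limits. Then $Z^{\op}\colon\C\to\Spc^{\op}$ has a right adjoint, whose value at the point represents $Z$. So (i) is equivalent to Brown representability for $\C$. Now apply Corollary \ref{transfer} and Proposition \ref{settheory}(1).
\end{proof}

\begin{remark}\label{open}
We have not decided whether \Van{k} implies weak compactness in ZFC when $k\geq2$. Theorem \ref{main} does not depend on the answer. Also, the $\infty$-category of Theorem \ref{counterexample} is not stable. For stable $\C$ we have proved that \Van{3} suffices to pass from the adjoint functor theorem to Brown representability for the triangulated category $\h_1\C$, but not that it is necessary.
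\end{remark}

\end{document}
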